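\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newproof{pf}{Proof}
\newdefinition{rk}{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof that most primitive groups are automorphism groups
of edge-transitive hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babai and Cameron proved that a primitive group of large degree $n$,
other than the alternating group, is the full automorphism group of one
of its orbits on $k$-sets whenever $n^{1/2+\epsilon}\le k\le n/2$, and
also of the orbit of almost every subset. We derive both results from one
short counting argument, which applies to any transitive group with a
small base. It needs no information about overgroups, no case analysis,
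and no appeal to the classification of finite simple groups. It also
leads to answers to the two open problems in their paper.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G$ be a permutation group on a set $X$ of $n\ge2$ points. Each
subset $Y$ of $X$ gives a hypergraph $(X,Y^G)$, whose edges are the images
of $Y$ under $G$. The group $G$ acts on it edge-transitively, but the full
automorphism group may be larger, and for the alternating group it always
is. Answering a question of Klin, Babai and Cameron~\cite{bc} showed that
every other primitive group of large degree equals $\Aut(X,Y^G)$ for some
$Y$, whose size can be prescribed within wide limits. We give a short
elementary proof of their theorem, in a slightly sharper form.
Logarithms are to base $2$.

\begin{thm}\label{best}
There is an absolute constant $C$ with the following property. If
$G\ne A_n$ is primitive on $X$, and $k$ is an integer with
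$C\sqrt n\,(\log n)^7\le k\le n/2$, then $\Aut(X,Y^G)=G$ for some
$k$-subset $Y$ of $X$.
\end{thm}

For fixed $\epsilon>0$, this range includes $n^{1/2+\epsilon}\le k\le n/2$
for all but finitely many $n$. So Theorem~\ref{best} contains
\cite[Theorem~1.1]{bc}. The same argument gives the companion result on
random subsets, \cite[Theorem~1.3]{bc}.

\begin{thm}\label{all}
If $G\ne A_n$ is primitive on $X$, $n$ is sufficiently large, and $Y$ is a
uniformly random subset of $X$, then
\[
\Prob(\Aut(X,Y^G)\ne G)<\exp\bigl(-c\sqrt n/(\log n)^6\bigr)
=\exp(-n^{1/2+o(1)}),
\]
where $c>0$ is an absolute constant.
\end{thm}

Primitivity serves only to provide a small \emph{base}, that is, a set of
points whose pointwise stabilizer in $G$ is trivial. Behind
Theorem~\ref{best} lies the following statement, which we prove from first
principles.

\begin{thm}\label{trans}
Let $G$ be transitive on $X$, with a base of size $b$. If $k$ is an integer
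with $1600\,b\lceil\log n\rceil^5\le k\le n/2$, then $\Aut(X,Y^G)=G$ for
some $k$-subset $Y$ of $X$.
\end{thm}

Every permutation group $G$ has a base of size at most $\log|G|$, since
stabilizing a point which is not yet fixed at least halves the order. Thus
the only outside result needed for Theorems~\ref{best} and~\ref{all} is
the following classical bound.

\begin{lem}[Babai, Pyber]\label{order}
A primitive group $G$ of degree $n$ which does not contain $A_n$ satisfies
$\log|G|=O(\sqrt n\,(\log n)^2)$.
\end{lem}

Babai~\cite{babai81} proved that $|G|<\exp(4\sqrt n\,(\ln n)^2)$ if $G$ is
not doubly transitive. In the doubly transitive case Pyber~\cite{pyber},
improving on~\cite{babai82}, proved that $\log|G|=O((\log n)^3)$. These
proofs are elementary. Hence Theorem~\ref{best} is independent of the
classification of finite simple groups, which answers Problem~1
of~\cite{bc}. Problem~2 asks whether edges of size $n^{o(1)}$ suffice when
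the socle is not a product of alternating groups. They do; this is the one
place where we use the classification.

\begin{cor}\label{polylog}
If the socle of $G$ is not a product of alternating groups, then the
conclusion of Theorem~\ref{best} holds for $C'(\log n)^7\le k\le n/2$,
where $C'$ is an absolute constant.
\end{cor}

\begin{rk}
The proof in~\cite{bc} finds a set with trivial stabilizer in every
maximal overgroup of $G$ other than $A_n$ and $S_n$. It requires a bound on
the number of conjugacy classes of maximal subgroups, a description of the
largest primitive groups, the list of $2$-homogeneous groups, and separate
asymmetry estimates for several families. Spiga~\cite{spiga}, also working
with maximal overgroups and the classification, determined the exceptions
when the edge size is unrestricted: apart from the alternating groups, all
have degree at most~$10$. Without edge-transitivity, the problem had been
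treated by Dalla Volta and Siemons~\cite{dvs}. Our proof does not
enumerate overgroups. It counts instead the ways in which a single
automorphism could act on certain points and edges chosen in advance.
\end{rk}

\begin{rk}
Let $G$ be primitive of large degree, not containing $A_n$. Cameron,
Neumann and Saxl~\cite{cns} showed that some subset has trivial stabilizer
in $G$, and Cameron~\cite{cam86} that almost all subsets do.
Classification-free proofs of these two results were noted by
Babai~\cite{babai22} and Sabatini~\cite{sabatini} respectively. The
additional difficulty here is that we need the stabilizer of $Y$ in
$\Aut(X,Y^G)$, a group which itself depends on $Y$. For regular groups $G$,
closely related questions about random Cayley digraphs and Haar graphs are
settled in~\cite{ms,gsx}.
\end{rk}

\section{Outline of the proof}\label{outline}

Permutations act on the right, and $H_Y$ is the setwise stabilizer of $Y$
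in $H$. Throughout, we put
\[
d=\lceil\log n\rceil,\qquad r=40d^2 .
\]
All our results come from the next lemma, which says that it is enough for
$Y$ to be random on a suitable set $Z$.

\begin{lem}[Main Lemma]
Let $G$ be transitive on $X$, with a base of size $b$, and let $s\ge r$ be
an integer with $bdrs\le n$. Then there is a set $Z\subseteq X$ of size at
most $bdrs$ with the following property. Fix any $W\subseteq X\setminus Z$,
let $Y$ be the union of $W$ and a uniformly random subset of $Z$, and put
$H=\Aut(X,Y^G)$. Then
\[
\Prob(H\ne G)\le n\,2^{-s/(8d)}.
\]
\end{lem}

Theorem~\ref{all} follows at once. It is trivial for $G=S_n$. Otherwise we
may take $b=O(\sqrt n\,(\log n)^2)$ by Lemma~\ref{order}. Then
$s=\lfloor n/(bdr)\rfloor$ is $\Omega(\sqrt n/(\log n)^5)$, and exceeds $r$
for large $n$. Condition on $W=Y\setminus Z$ and apply the Main Lemma.

The idea behind the Main Lemma is to compare a sum with a product. Fix a
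set $A$ of points and $r$ edges. To say where an automorphism sends them,
we name $|A|$ points and $r$ elements of $G$, which takes about
$(|A|+rb)\log n$ bits. But the automorphism must preserve all $r|A|$
incidences and non-incidences between these points and edges, and these
are random. To make this precise, we
\begin{enumerate}[(a)]
\item choose the points and edges so that no coin toss decides more than
$d$ of the incidences (Section~\ref{spread});
\item show that at most $2^{m/(4d)}$ descriptions impose exactly $m$
non-trivial conditions on $Y$, for each $m\ge s/2$ (Section~\ref{count});
\item show that $m$ such conditions hold with probability at most
$2^{-m/(2d)}$ (Section~\ref{prob}).
\end{enumerate}
Section~\ref{comp} puts these steps together, and Section~\ref{size} deals
with the size of the edges. In Sections~\ref{spread}--\ref{comp} we assume
the hypotheses of the Main Lemma. They force $n\ge r^2\ge1600$, so $d>10$.

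\section{Well-spread translates}\label{spread}

The first lemma combines two standard arguments. That a transitive group
has a transitive subgroup with $O(\log n)$ generators is well
known~\cite{nvl}, and the proof by random merging of orbits is familiar
from permutation group algorithms~\cite{bcfls}.

\begin{lem}\label{translates}
Let $S\subseteq X$, and let $t>3d$ be an integer with $t|S|\le n$. There
are elements $g_1=1,g_2,\ldots,g_t$ of $G$, generating a transitive group,
such that each point lies in $S^{g_i}$ for at most $d$ values of $i$.
\end{lem}

\begin{pf}
Choose $g_2,\ldots,g_t$ uniformly and independently. Each random translate
contains a given point with probability $|S|/n\le1/t$. So the probability
that some point lies in $d$ of them is at most
$n\binom td t^{-d}\le2^d/d!$.

Let $c_i$ be the number of orbits of $\langle g_1,\ldots,g_i\rangle$ other
than $X$. The stabilizer of such an orbit is a proper subgroup of $G$, so
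$g_{i+1}$ preserves the orbit with probability at most $1/2$. If $u$ of
these orbits are preserved, then each of the others merges with at least
one more, and $c_{i+1}\le u+(c_i-u)/2$. Hence
$\mathbb E\,c_{i+1}\le\frac34\mathbb E\,c_i$, and the probability that
$\langle g_1,\ldots,g_t\rangle$ is intransitive is at most
$n(3/4)^{3d}\le(27/32)^d$. The two probabilities have sum less
than~$1$.\qed
\end{pf}

We apply the lemma twice. First take $S$ to be a base of size $b$, and
$t=ds$. Translates of a base are bases, so we obtain bases
$B_1,\ldots,B_{ds}$ covering no point more than $d$ times. Let $A$ be their
union; then
\[
s\le|A|\le bds .
\]
Next take $S=A$ and $t=r$. We obtain elements $g_1=1,g_2,\ldots,g_r$,
generating a transitive group, such that $A^{g_1},\ldots,A^{g_r}$ cover no
point more than $d$ times. Let $Z$ be the union of these sets, so that
\[
|Z|\le r|A|\le bdrs\le n .
\]
The bases $B_j$, the sets $A$ and $Z$, and the elements $g_1,\ldots,g_r$
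are fixed from now on.

\section{Counting patterns}\label{count}

The \emph{weight} $w(\sigma)$ of a permutation $\sigma$ of $X$ is the
number of points of $A$ which it moves. Call a tuple
$(\sigma_1,\ldots,\sigma_r)$ of permutations of $X$ \emph{aligned} if its
terms all lie in one left coset $\sigma G$ of $G$ in the symmetric group.
Its \emph{weight} is $\sum_iw(\sigma_i)$, and its \emph{pattern} is the
tuple of restrictions $\sigma_i|_A\colon A\to X$. None of these notions
involves~$Y$.

\begin{lem}\label{patterns}
An aligned tuple of weight less than $s/2$ has all its terms equal. For
$m\ge s/2$, the aligned tuples of weight $m$ have at most $2^{m/(4d)}$
different patterns.
\end{lem}

\begin{pf}
Take an aligned tuple of weight $m$, and let $\sigma$ be a term of least
weight, so that $w(\sigma)\le m/r$. Write $\sigma_i=\sigma v_i$ with
$v_i\in G$. A point fixed by both $\sigma$ and $\sigma_i$ is fixed by
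$v_i$, so $w(v_i)\le w(\sigma)+w(\sigma_i)\le2w(\sigma_i)$. Thus there are
at most $2m$ pairs $(i,x)$ with $x\in A$ and $x^{v_i}\ne x$. Each point
lies in at most $d$ of the $ds$ bases. By averaging, there is an index $j$
such that at most $2m/s$ of these pairs have $x\in B_j$.

If $m<s/2$, then every $v_i$ fixes the base $B_j$ pointwise, and so is the
identity. This proves the first assertion.

Now let $m\ge s/2$, and record
\begin{enumerate}[(i)]
\item the index $j$;
\item the triples $(i,x,x^{v_i})$ with $x\in B_j$ and $x^{v_i}\ne x$, of
which there are at most $2m/s$;
\item the pairs $(a,a^\sigma)$ with $a\in A$ and $a^\sigma\ne a$, of which
there are at most $m/r$.
\end{enumerate}
Items (i) and (ii) determine each $v_i$ on a base, and hence on all of $X$.
Item (iii) determines $\sigma$ on $A$. Since
$a^{\sigma_i}=(a^\sigma)^{v_i}$, the record determines the pattern.

There are $ds\le n$ possible indices, fewer than $n^3$ possible triples,
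and fewer than $n^2$ possible pairs. A set with fewer than $N$ elements has
at most $N^q$ subsets of size at most $q$. As $1\le2m/s$ and $s\ge r$, the
number of records is therefore at most
\[
n\cdot n^{6m/s}\cdot n^{2m/r}\le n^{10m/r}\le2^{10dm/r}=2^{m/(4d)},
\]
as claimed.\qed
\end{pf}

The averaging step is modelled on the usual proof that, in a transitive
group, the product of the base size and the minimal degree is at least~$n$.

\section{The probability of a pattern}\label{prob}

Let $Y$ be random as in the Main Lemma. Say that an aligned tuple
\emph{fits} $Y$ if
\begin{equation}\label{fit}
a^{g_i}\in Y\iff a^{\sigma_ig_i}\in Y
\qquad\text{for all $a\in A$ and $1\le i\le r$.}
\end{equation}
This condition depends on the tuple only through its pattern. It certainly
holds if each $\sigma_i$ stabilizes the edge $E_i=Y^{g_i^{-1}}$. The next
lemma adapts the familiar count of the subsets fixed by a permutation,
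used for instance in~\cite{cns,bc}.

\begin{lem}\label{coins}
A given aligned tuple of weight $m$ fits $Y$ with probability at most
$2^{-m/(2d)}$.
\end{lem}

\begin{pf}
Form a graph on $X$ by joining $a^{g_i}$ to $a^{\sigma_ig_i}$ for each of
the $m$ pairs $(i,a)$ with $a\in A$ and $a^{\sigma_i}\ne a$. It has no
loops. The points $a^{g_i}$ lie in $Z$, and each arises from at most $d$
pairs. So at least $m/d$ points of $Z$ lie in components with more than one
vertex.

By (\ref{fit}), each component must be contained in $Y$ or disjoint from
$Y$. Consider a component with more than one vertex, having $q$ vertices in
$Z$. If it lies within $Z$, then $q\ge2$ and this event has probability
$2^{1-q}$. If not, it has a vertex whose membership of $Y$ is already
decided, and the probability is at most $2^{-q}$. In both cases it is at
most $2^{-q/2}$. The events for different components are independent, and
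multiplying gives the result.\qed
\end{pf}

\section{Completion of the proof}\label{comp}

No tuple has weight greater than $r|A|\le n$. By Lemmas~\ref{patterns}
and~\ref{coins}, the probability that some aligned tuple of weight at least
$s/2$ fits $Y$ is at most
\[
\sum_{s/2\le m\le n}2^{m/(4d)}\,2^{-m/(2d)}\le n\,2^{-s/(8d)}.
\]
Suppose that no such tuple fits $Y$. Put $H=\Aut(X,Y^G)$ and $K=H_Y$. We
show that $K=1$.

Let $\sigma\in K$. For each $i$, the set $E_i^\sigma$ is an edge, so some
element of $G$ carries it back to $E_i$. In other words, some
$\sigma_i\in\sigma G$ stabilizes $E_i$. As $E_1=Y$, we may take
$\sigma_1=\sigma$. The tuple $(\sigma_1,\ldots,\sigma_r)$ is aligned and
fits $Y$, so its weight is less than $s/2$. By Lemma~\ref{patterns}, all
its terms equal $\sigma$. Thus
\begin{enumerate}[(a)]
\item every element of $K$ stabilizes every $E_i$;
\item every element of $K$ moves fewer than $s/2\le|A|/2$ points of $A$.
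\end{enumerate}

By (a), $K\le H_{E_i}=g_iKg_i^{-1}$, so each $g_i$ normalizes $K$. The
$g_i$ generate a transitive group, so $K$ fixes either every point or none.
If it fixed none, then each point would be moved by at least half of the
elements of $K$, and on average an element of $K$ would move at least
$|A|/2$ points of $A$. This contradicts (b). Hence $K=1$.

We finish as in~\cite{bc}. Since $H_Y=1$, we have $|H|=|Y^H|=|Y^G|\le|G|$,
and $G\le H$ gives $H=G$. The Main Lemma is proved, and with it
Theorem~\ref{all}.\qed

\section{Prescribing the size of the edges}\label{size}

To prove Theorem~\ref{trans}, apply the Main Lemma with $s=r$. This is
permitted, because $bdr^2=1600\,bd^5\le k\le n/2$. We obtain a set $Z$ of
size $z\le k\le n/2$, so we can choose $W\subseteq X\setminus Z$ of size
$k-\lfloor z/2\rfloor$. The most likely size of a random subset of $Z$ is
$\lfloor z/2\rfloor$, so $|Y|=k$ with probability at least
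$1/(z+1)\ge1/n$. On the other hand,
\[
\Prob(\Aut(X,Y^G)\ne G)\le n\,2^{-5d}\le n^{-4}.
\]
So some $Y$ has both $|Y|=k$ and $\Aut(X,Y^G)=G$.\qed

\medskip

Theorem~\ref{best} is trivial for $G=S_n$. For the other groups it is
Theorem~\ref{trans} with $b\le\log|G|=O(\sqrt n\,(\log n)^2)$, by
Lemma~\ref{order}.

Finally, it is a consequence of the classification that a primitive group
whose socle is not a product of alternating groups has order
$n^{O(\log n)}$. This is due to Cameron~\cite{cam81}; see
\cite[Theorem~1.1]{maroti} for an explicit version. For such a group we may
take $b=O((\log n)^2)$ in Theorem~\ref{trans}, which gives
Corollary~\ref{polylog}.

\section{Open problems}

\noindent
1. As observed in~\cite{bc}, the alternating groups acting on pairs need
edges of size $\Omega(\sqrt n)$. Can the factor $(\log n)^7$ be removed
from Theorem~\ref{best}?

\medskip\noindent
2. Theorem~\ref{all} matches the bound stated in~\cite{bc}, but the
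estimates there, which use the classification, actually yield
$\exp(-c\sqrt n)$. Can the present method be made to give this too?

\medskip\noindent
3. The sets found in Section~\ref{size} contain half of $Z$, however small
$k/n$ may be. Does the conclusion of Theorem~\ref{trans} hold for almost
all $k$-subsets?

\end{document}
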